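\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\def\co{\colon\thinspace}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Non-unique souls without surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belegradek, Kwasik and Schultz that $S^4\times S^k\times\R^4$, $k\ge 3$, carries nonnegatively curved metrics with infinitely many non-homeomorphic souls. Surgery theory is replaced by one explicit embedding. We also reprove their theorem on souls of nearby metrics, repairing a step in the original argument.
\end{abstract}
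\maketitle

\section{Introduction}

By the soul theorem of Cheeger-Gromoll~\cite{CG}, a complete open manifold of $\sec\ge 0$ is a vector bundle over a compact totally convex submanifold, its soul. Different metrics on one manifold can have very different souls. Belegradek~\cite{Bel} found infinitely many homeomorphism types of souls in $S^4\times S^3\times\R^5$, and Kapovitch-Petrunin-Tuschmann~\cite{KPT} gave examples with bounded curvature and diameter of the soul. Belegradek-Kwasik-Schultz then lowered the codimension to $4$. Our main purpose is to give a simpler proof of their result~\cite[Theorem 1.1]{BKS}.

\begin{thm}\label{thm: souls}
Let $k\ge 3$. Then $S^4\times S^k\times\R^4$ admits an infinite sequence of complete metrics of $\sec\ge 0$ no two of which have homeomorphic souls.
\end{thm}

For simply-connected souls of dimension $\ge 5$ the codimension cannot be lowered further~\cite[Theorem 1.3]{BKS}. For codimension $3$ examples with nontrivial fundamental group see~\cite[Corollary 1.5]{Ott}.

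The metrics, and the invariant that separates their souls, come from~\cite{Bel}. The difficulty is to show that the ambient manifolds are all diffeomorphic. In~\cite{Bel} one soul is embedded into the ambient manifold of another by Haefliger's theorem, and the normal bundle is identified by obstruction theory. Haefliger's theorem does not apply in codimension $4$. The proof in~\cite{BKS} therefore constructs tangential homotopy equivalences of disk bundles, computes their normal invariants using $\pi_4^s=0$, and applies the tangential surgery sequence and Wall's $\pi$-$\pi$ theorem.

We return to the outline of~\cite{Bel}, but write the embedding down. The twisting of the souls takes place in an $\R^4$-summand, and the normal $\R^4$ has just enough room to hold a copy of this summand. So a fiber homotopy equivalence can be turned into an embedding by taking its graph. The graph extends over a vector bundle with base $S^4$, and its normal bundle can be read off along the zero section. The same argument covers every $k\ge 3$, and gives the more general~\cite[Theorem 3.3]{BKS}.

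To draw conclusions about moduli spaces one needs a second result, \cite[Theorem 1.5]{BKS}.

\begin{thm}\label{thm: isotopy}
Let $g$ be a complete metric of $\sec\ge 0$ on an open connected manifold $N$, with soul $S$. There is $\e>0$ such that if $g'$ is a complete metric of $\sec\ge 0$ and $\sup_N|g'-g|_g<\e$, then each soul of $g'$ is ambiently isotopic to $S$.

Hence, in the uniform $C^l$ topology with any $0\le l\le\infty$, the diffeomorphism type of the pair $(N,\mathrm{soul})$ is locally constant on the space of complete metrics of $\sec\ge 0$, and constant on connected components of its quotient by $\mathrm{Diff}(N)$.
\end{thm}

Thus the metrics of Theorem~\ref{thm: souls} lie in distinct components of the moduli space. The argument for Theorem~\ref{thm: isotopy} in~\cite{BKS} passes through an assertion that is false for $l=0$, see Remark~\ref{rmk: spiral}, so we include a proof. For $l\ge 1$ it reduces to three paragraphs. For $l=0$ it needs a smoothing step, and is longer than the argument it replaces.

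{\bf Structure of the paper.} Section~\ref{sec: bundles} constructs the diffeomorphisms, and Section~\ref{sec: souls} deduces Theorem~\ref{thm: souls}. Section~\ref{sec: nearby}, which is independent of these two, proves Theorem~\ref{thm: isotopy}. No result of~\cite{Bel, BKS} is used in the proofs. Statements in~\cite{BKS} are numbered as in the arXiv version.

{\bf On topological prerequisites.} The diffeomorphisms rest on two classical facts. One is $\pi_6(S^3)\cong\Z_{12}$~\cite{Tod}. The other is Smale's h-cobordism theorem~\cite[Theorem 9.1]{Mil-h}: if $C$ is a compact cobordism of dimension $\ge 6$ between $X$ and $X'$, all three are simply-connected, and $H_*(C,X)=0$, then $C$ is diffeomorphic to $X\times[0,1]$.

\section{Diffeomorphisms from graphs}\label{sec: bundles}

Write $S^4=\HH\cup\{\infty\}$, where $\HH$ denotes the quaternions. For nonzero $b\in\HH$ let $A_b\in SO(4)$ be the map $x\mapsto bxb^{-1}$. Given $a\in\Z$, let $\xi_a$ be the rank $4$ bundle over $S^4$ obtained by gluing the \emph{first chart} $\HH\times\HH$ to the \emph{second chart} $(S^4\setminus\{0\})\times\HH$ via $(b,x)\mapsto(b,A_b^ax)$.

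Fix $k\ge 3$. Let $M_a$ be the unit sphere bundle of $\xi_a\oplus\R^{k-3}$, and let $E_{a,c}$ be the total space of the pullback of $\xi_c$ to $M_a$. Thus $E_{a,c}$ is the hypersurface $|x|^2+|y|^2=1$ in the total space of $\xi_a\oplus\R^{k-3}\oplus\xi_c$, where $(x,y,v)$ are the fiber coordinates. Note that $E_{0,0}=S^4\times S^k\times\R^4$.

\begin{prop}\label{prop: diffeo}
For all $a,c\in\Z$ the manifolds $E_{a+12,\,c-12}$ and $E_{a,c}$ are diffeomorphic.
\end{prop}

\begin{proof}
\emph{The embedding.} Set $B_b=A_b^{12}$. The assignment $q\mapsto A_q|_{S^3}$ maps $S^3$ into the space $\Omega^3S^3$ of self-maps of $S^3$ that fix $1$. Each component of this space has third homotopy group $\pi_6(S^3)\cong\Z_{12}$, and $q\mapsto q^{12}$ has degree $12$, so $q\mapsto B_q|_{S^3}$ is null-homotopic. Hence there is a smooth family of maps $h_b\co S^3\to S^3$, $b\in\HH$, with $h_b=B_b|_{S^3}$ for $|b|\ge 1$.

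Pick a smooth function $\chi\co\HH\to[0,1]$ that equals $0$ for $|b|\le 2$ and $1$ for $|b|\ge 3$. Let $\lambda(t)=te^{-1/t}$. Writing $\chi$ for $\chi(b)$, define
\[
f_b(x)=\chi\,B_bx+(1-\chi)\,\lambda(|x|)\,h_b(x/|x|),\qquad b,x\in\HH .
\]
Since $\lambda$ vanishes to infinite order at $0$, the second summand extends smoothly over $x=0$, with zero derivative there. In the first charts, define a map $F$ from $\xi_{a+12}\oplus\R^{k-3}$ to $\xi_a\oplus\R^{k-3}\oplus\xi_c$ by
\[
F(b,x,y)=\big(b,\ f_b(x),\ y,\ (1-\chi)x\big).
\]
For $|b|\ge 3$ this reads $(b,x,y)\mapsto(b,x,y,0)$ in the second charts, so $F$ extends smoothly over $\infty$. It is an injective immersion: where $\chi<1$ the last two entries recover $(x,y)$, and where $\chi=1$ it is linear and injective on fibers.

As $h_b=B_b$ wherever $\chi\neq 0$, we have $|f_b(x)|=\chi|x|+(1-\chi)\lambda(|x|)$. So along each ray from the origin of a fiber, $|f_b(x)|^2+|y|^2$ increases from $0$ to $\infty$ with positive derivative. Therefore $F$ is transverse to $E_{a,c}$, and radial projection identifies $F^{-1}(E_{a,c})$ with $M_{a+12}$. Thus $F$ embeds $M_{a+12}$ into $E_{a,c}$ by a map over $S^4$. Call the image $M$.

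\emph{The normal bundle.} By transversality, the normal bundle of $M$ in $E_{a,c}$ is the restriction of the normal bundle $\nu$ of $F$. The domain of $F$ is a vector bundle over $S^4$, so $\nu$ is pulled back from its restriction to the zero section. There the derivative of $F$ along the fiber is $(x,y)\mapsto(\chi B_bx,\,y,\,(1-\chi)x)$. The orthogonal complement of its image is trivialized over $\HH$ by
\[
u\mapsto\big(-(1-\chi)u,\ 0,\ \chi B_b^{-1}u\big),\qquad u\in\HH .
\]
For $|b|\ge 3$ the complement is the summand $\xi_c$, and in the second chart this trivialization reads $u\mapsto A_b^{c-12}u$. Hence $\nu$ restricts to $\xi_{c-12}$ on the zero section, and an open tubular neighborhood of $M$ is diffeomorphic to $E_{a+12,\,c-12}$.

\emph{The complement.} Over $\infty$ the inclusion $M\subset E_{a,c}$ is $S^k\times\{0\}\subset S^k\times\HH$. Comparing the homotopy sequences of the two bundles shows that the inclusion is a homotopy equivalence. Let $T$ be a closed tubular neighborhood of $M$, let $W=\{|v|\le R\}\subset E_{a,c}$ contain $T$ in its interior, and set $C=W\setminus\mathrm{Int}\,T$. Then $C$ is simply-connected, because $W$ is and $M$ has codimension $4$. So are its two boundary components, which are $S^3$-bundles over simply-connected manifolds. By excision $H_*(C,\partial T)\cong H_*(W,T)=0$. Since $\dim C=k+8$, the h-cobordism theorem says that $C$ is a collar. Thus $W$ is diffeomorphic to $T$, and passing to interiors completes the proof.
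\end{proof}

\begin{rmk}
Fiberwise embeddings of fiber homotopically trivial sphere bundles also appear, in large codimension, in Hatcher's construction of exotic disk bundles; see~\cite[Section 5]{Goe}. Taking a graph is of course a standard way to produce an embedding. The point here is that it needs only four extra dimensions, whatever the value of $k$.
\end{rmk}

\section{Infinitely many souls on one manifold}\label{sec: souls}

Theorem~\ref{thm: souls} is the case $a=c=0$ of the following. Apart from the appeal to Proposition~\ref{prop: diffeo}, the argument is that of~\cite{Bel}.

\begin{thm}\label{thm: general}
Every $E_{a,c}$ admits infinitely many complete metrics of $\sec\ge 0$ with pairwise non-homeomorphic souls.
\end{thm}

\begin{proof}
Let $G=S^3\times S^3$. Grove-Ziller proved that every principal $G$-bundle over $S^4$ has a $G$-invariant metric of $\sec\ge 0$~\cite[Theorem E and Proposition 3.11]{GZ}. Let $P$ be the bundle with clutching map $q\mapsto(q^a,q^c)$, and let $Q=P\times S^k$. Then $E_{a,c}=(Q\times\HH)/G$, where the first factor of $G$ acts on $S^k\subset\HH\oplus\R^{k-3}$, and the second on $\HH$, both by conjugation. By O'Neill's formula the quotient of the product metric is a complete metric of $\sec\ge 0$.

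Its soul is the zero section $M_a$. Indeed, rays lift to rays and $Q$ is compact, so the rays from a point $[z,0]$ are precisely the curves $t\mapsto[z,tu]$ with $|u|=1$. The Busemann function of such a ray is $[z',v]\mapsto\max_{\gamma\in G}\langle\gamma v,u\rangle$, and the supremum of these functions over $u$ is $|v|$. The minimum set $M_a$ of $|v|$ has no boundary, so the soul construction stops there.

Let $\sigma\co M_a\to S^4$ be the projection, and let $\iota$ generate $H^4(S^4;\Z)$. Stably $TM_a$ is $\sigma^*\xi_a$, and $p_1(\xi_a)=\pm 4a\iota$ by~\cite[Lemma 3]{Mil-7}. Since $\sigma$ has the section $(x,y)=(1,0)$, the class $\sigma^*\iota$ is primitive in $H^4(M_a;\Z)/\mathrm{torsion}$. Thus $p_1(M_a)$ has divisibility $4|a|$ in this lattice. Homeomorphisms preserve rational Pontryagin classes~\cite{Nov}, so the homeomorphism type of $M_a$ determines $|a|$.

By Proposition~\ref{prop: diffeo} the manifold $E_{a,c}$ is diffeomorphic to $E_{a+12j,\,c-12j}$ for every $j\ge 0$, and hence has a metric with soul $M_{a+12j}$. For $a+12j\ge 0$ these souls are pairwise non-homeomorphic.
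\end{proof}

Taking Riemannian products with Euclidean spaces gives the same conclusion in every codimension $\ge 4$.

\section{Souls of nearby metrics}\label{sec: nearby}

We use two facts about a complete open manifold $N$ of $\sec\ge 0$ with soul $S$.
\begin{itemize}
\item[(S)] The Sharafutdinov retraction $p\co N\to S$ is a smooth Riemannian submersion, and is the projection of a smooth vector bundle structure on $N$; see~\cite{Sha, Per} and~\cite[Corollaries 4 and 7]{Wil}. In particular, $p$ is $1$-Lipschitz and homotopic to the identity of $N$.
\item[(T)] If $u,v\in T_xN$ and $t\mapsto\exp_x(tu)$ is minimizing on $[0,1]$, then $d(\exp_xu,\exp_xv)\le|u-v|$. This is Toponogov's theorem~\cite[Theorem 2.2]{CE}.
\end{itemize}

Let $g_i$ be complete metrics of $\sec\ge 0$ on $N$ with $\sup_N|g_i-g|_g\to 0$, and let $S_i$ be a soul of $g_i$. The symbols $p_i$, $d_i$, $|\cdot|_i$, $\exp^i$ refer to $g_i$, and the undecorated ones to $g$. The one exception is $\log_xy$, which denotes the initial velocity of a chosen $g_i$-shortest geodesic $[0,1]\to N$ from $x$ to $y$.

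Let $K$ be the closed $1$-neighborhood of $S$, and let $r_i\to 0$ be any sequence of positive numbers. Below $o(1)$ tends to $0$ as $i\to\infty$, uniformly in $x\in K$, in $r\in(0,r_i]$, and in tangent vectors of length $\le 2$. We write $o(r)$ for $r\cdot o(1)$.

\begin{lem}\label{lem: log}
There are linear isometries $L\co(T_xN,g)\to(T_xN,g_i)$, depending on $i,x,r$, such that $\log_x\exp_x(rv)=rLv+o(r)$ for $|v|\le 2$.
\end{lem}

\begin{proof}
Set $\ell(v)=r^{-1}\log_x\exp_x(rv)$. Since $d_i/d\to 1$ uniformly,
\[
r^{-1}d_i(\exp_xru,\exp_xrv)=|u-v|+o(1).
\]
Hence $|\ell(v)|_i=|v|+o(1)$, while (T) gives $|\ell(u)-\ell(v)|_i\ge|u-v|-o(1)$. It follows that $g_i(\ell(u),\ell(v))\le g(u,v)+o(1)$. Taking $u=-v$ shows that $\ell(-v)=-\ell(v)+o(1)$, and then replacing $u$ by $-u$ reverses the inequality. So $\ell$ preserves inner products up to $o(1)$. Any linear isometry $L$ that is $o(1)$-close to $\ell$ on an orthonormal basis has the required property.
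\end{proof}

The next lemma moves $S$ to a position where its tangent vectors agree with the directions of its chords of length $r_i$. The method is a variant of the smoothing by averages in~\cite{Kar, Yam}.

\begin{lem}\label{lem: smoothing}
For large $i$ there is a submanifold $\Sigma_i$, ambiently isotopic to $S$, with the following property. For every $x\in\Sigma_i$ and every $g_i$-unit vector $\zeta\in T_x\Sigma_i$ there are points $y_\pm\in S$ with
\[
\log_xy_\pm=\pm r_i\zeta+o(r_i),\qquad d(y_+,y_-)=2r_i+o(r_i).
\]
\end{lem}

\begin{proof}
Embed $N$ as a closed submanifold of a Euclidean space, and let $\rho$ be the projection of a tubular neighborhood onto $N$. With $dy$ the volume measure of $g$, set
\[
w=\max\{0,\,r^2-d_i(x,y)^2\},\qquad m_r(x)=\frac{\int_Nw\,y\,dy}{\int_Nw\,dy}.
\]
The function $w$ is locally Lipschitz in $(x,r)$, uniformly in $y$. It is smooth near a given $(x,r)$ unless $y$ lies in the $g_i$-cut locus of $x$ or in the $g_i$-sphere of radius $r$ about $x$, and these are null sets. By dominated convergence $m_r(x)$ is $C^1$ in $(x,r)$ for $r>0$, and
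\[
dm_r(\zeta)=\frac{2\int_{d_i(x,y)<r}g_i(\zeta,\log_xy)\,(y-m_r(x))\,dy}{\int_Nw\,dy}.
\]
For fixed $i$ and small $r$, the substitution $y=\exp^i_x(rv)$ shows that $m_r(x)$ is smooth up to $r=0$, with $m_0(x)=x$.

Now substitute $y=\exp_x(rv)=x+rv+o(r)$ instead. Then
\[
w=r^2\big(\max\{0,1-|v|^2\}+o(1)\big),\qquad dy=r^{\dim N}(1+o(1))\,dv,
\]
so $m_r(x)=x+o(r)$ by symmetry. Lemma~\ref{lem: log} gives
\[
dm_r(\zeta)=\frac{2\int_{|v|<1}g(L^{-1}\zeta,v)\,v\,dv}{\int_{|v|<1}(1-|v|^2)\,dv}+o(1)=L^{-1}\zeta+o(1),
\]
where the last equality is integration by parts. Thus for large $i$ the maps $\psi_r=\rho\circ m_r\co K\to N$, $0\le r\le r_i$, form a $C^1$ family, $\psi_0$ is the inclusion, and
\begin{equation}\label{eq: psi}
\psi_r(x)=x+o(r),\qquad d\psi_r=L^{-1}+o(1).
\end{equation}
A $C^1$-small perturbation supported away from $r=0$ makes the family smooth and preserves \eqref{eq: psi}.

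For large $i$ each $\psi_r$ is a local diffeomorphism, and $\psi_r^{-1}(S)\subset\mathrm{Int}\,K$. Hence $\{(x,r):\psi_r(x)\in S\}$ is a compact manifold on which $r$ is a submersion. By isotopy extension $\Sigma_i=\psi_{r_i}^{-1}(S)$ is ambiently isotopic to $S$.

Finally, given $x$ and $\zeta$, let $r=r_i$ and $y_\pm=\exp_{\psi_r(x)}(\pm r\,d\psi_r(\zeta))$. These points lie in $S$, because $d\psi_r(\zeta)$ is tangent to $S$ and $S$ is totally geodesic. By \eqref{eq: psi} we have $y_\pm=\exp_x(\pm rL^{-1}\zeta+o(r))$. This gives the second estimate, and with Lemma~\ref{lem: log} also the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: isotopy}]
It suffices to show that $S_i$ is ambiently isotopic to $S$ for large $i$. We begin with an observation used in~\cite{KPT, BKS}. The maps $p\circ p_i|_S\co S\to S$ are homotopic to the identity, hence onto, and they are $(1+o(1))$-Lipschitz. Any subsequential limit is a $1$-Lipschitz surjection of a compact metric space onto itself, and so is an isometry. Since $p$ is $1$-Lipschitz, there are positive numbers $\delta_i\to 0$ with
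\begin{equation}\label{eq: distortion}
d_i(p_i(y),p_i(z))\ge d(y,z)-\delta_i\qquad\text{for all }y,z\in S.
\end{equation}

Apply Lemma~\ref{lem: smoothing} with $r=r_i=\sqrt{\delta_i}$. We claim that $p_i|_{\Sigma_i}$ is an immersion for large $i$. If not, then for infinitely many $i$ there is a $g_i$-unit vector $\zeta\in T_x\Sigma_i$ in the kernel of $dp_i$. Let $y_\pm$ be as in the lemma. Let $\eta\in T_xN$ be the horizontal lift of the initial velocity of a shortest geodesic $[0,1]\to S_i$ from $p_i(x)$ to $p_i(y_+)$. Then $\eta$ is $g_i$-orthogonal to $\zeta$, its length is at most $d_i(x,y_+)=r+o(r)$, and $p_i(\exp^i_x\eta)=p_i(y_+)$. Now \eqref{eq: distortion}, (S) and (T) give
\begin{align*}
2r-o(r)&\le d_i(p_i(y_+),p_i(y_-))\le d_i(\exp^i_x\eta,y_-)\\
&\le|\eta-\log_xy_-|_i\le\sqrt2\,r+o(r),
\end{align*}
which is impossible for large $i$.

So $p_i\co\Sigma_i\to S_i$ is an immersion and a homotopy equivalence of closed manifolds, and therefore a diffeomorphism. Thus $\Sigma_i$ and $S_i$ are both sections of the vector bundle $p_i\co N\to S_i$. Fiberwise translation is an ambient isotopy from one to the other, which proves the first assertion. For the second, the uniform $C^l$ topology is at least as fine as the uniform $C^0$ topology. Hence the diffeomorphism type of $(N,\mathrm{soul})$ is a locally constant $\mathrm{Diff}(N)$-invariant function, and it descends to a locally constant function on the quotient.
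\end{proof}

\begin{rmk}
If the convergence $g_i\to g$ is also $C^1$ on compact sets, both lemmas can be skipped. The Christoffel symbols of $g_i$ are then uniformly bounded near $S$, so the conclusion of Lemma~\ref{lem: smoothing} holds with $\Sigma_i=S$ and $y_\pm=\exp_x(\pm r_i\zeta)$. In this case $p_i|_S$ itself is a diffeomorphism for large $i$.
\end{rmk}

\begin{rmk}\label{rmk: spiral}
In~\cite[Lemma 2.1]{BKS} the map $p_i|_S$ is asserted to be a diffeomorphism for large $i$ in every uniform topology, on the grounds that $p\circ p_i|_S$ subconverges to an isometry. That convergence is only shown to be $C^0$, and for $l=0$ the assertion fails.

For an example, let $g$ be the flat product metric on $S^1\times\R$, and let $S=S^1\times\{0\}$. Take polar coordinates $(t,\theta)$ on a small disk centered on $S$, and let $\phi_i(t,\theta)=(t,\theta+\alpha_i(t))$. Here $\alpha_i$ equals $\pi/2$ near $0$, vanishes near the boundary of the disk, and satisfies $|t\alpha_i'(t)|\le 1/i$; such functions exist because $1/t$ is not integrable at $0$. Extend $\phi_i$ by the identity. The flat metrics $g_i=\phi_i^*g$ converge uniformly to $g$, yet a fiber of $p_i$ is tangent to $S$ at the center of the disk.
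\end{rmk}

\end{document}
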